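\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cO{{\mathcal O}}
\def\cJ{{\mathcal J}}
\def\sss{{\mathfrak s}}
\def\nor{{\rm nor}}
\def\spz{\overline{{\rm Spec}\,\Z}}

\title{The Gromov ball at the archimedean place of $\spz$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the homology of a topological space with coefficients in the $\sss$-modules which Connes and Consani attach to the archimedean place of $\spz$. In every positive degree it is isomorphic, as an $\sss$-module, to the open ball of the Gromov norm, whether the coefficients are open or closed balls. This holds on every neighborhood of the archimedean place except $\spz$ itself, where it fails. For arbitrary simplicial sets and semi-normed coefficients we determine the optimal constant comparing the Connes--Consani norm with the $\ell^1$-norm. It is an explicit integer, asymptotic in degree $n$ to $2^{n+1}/\log_2 n$.
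\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Segal's $\Gamma$-sets allow one to treat the ball of a norm as an algebraic object, although it is not stable under addition. Recall that a $\Gamma$-set, or $\sss$-module, is a pointed functor from the finite pointed sets $k_+=\{0,\dots,k\}$ to pointed sets. An abelian group $E$ gives the $\sss$-module $HE(k_+)=E^k$, on which maps act by summation along their fibers. A semi-norm on $E$ is a function $|\cdot|\geq 0$ with $|0|=0$, $|-a|=|a|$ and $|a+b|\le |a|+|b|$. For each $\lambda>0$ it determines two submodules of $HE$, the open and the closed ball:
\[
\|HE\|_{<\lambda}(k_+)=\Big\{a\in E^k : \sum|a_i|<\lambda\Big\},\quad
\|HE\|_{\le\lambda}(k_+)=\Big\{a\in E^k : \sum|a_i|\le\lambda\Big\}.
\]

In \cite{CC16} Connes and Consani used the closed balls to define, near the archimedean place, the structure sheaf of $\spz$ and the sheaves $\cO(D)$ of Arakelov divisors. In \cite{CC20} they introduced the homology $H_n(X,M)$ of a pointed simplicial set with coefficients in an $\sss$-module, which is again an $\sss$-module, and studied the canonical morphism
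\[
\rho: H_n(X,\|H\R\|_{<\lambda})\longrightarrow H(H_n(X,\R)).
\]
They showed that its range is the open ball of a semi-norm $\|\cdot\|^\nor$ equivalent to the $\ell^1$-semi-norm $\|\cdot\|_1$ of Gromov \cite{Gr}, and that the two agree for compact Riemann surfaces (\cite{CC20}, Theorems 3.5 and 1.4, Corollary 3.6). L\"oh and Moraschini \cite{LM} then proved that they agree for all topological spaces and in all degrees.

These results determine the range of $\rho$, but not the homology itself. Moreover they concern open balls in $\R$, whereas $\cO(D)$ is made of closed balls in subgroups of $\Q$. Our first theorem computes the homology in all the cases where the coefficient ring is not $\Z$. A semi-normed module over a subring $R\subset\R$ is required to satisfy $|ra|\le|r||a|$. A topological space stands for its singular simplicial set, and an unpointed simplicial set is given a disjoint base point.

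\begin{thm}\label{main}
Let $X$ be a topological space or an unpointed Kan complex. Let $R\ne\Z$ be a subring of $\R$ and $E$ a semi-normed $R$-module. For all $n\ge1$ and $\lambda>0$ the canonical morphisms are isomorphisms of $\sss$-modules
\[
H_n(X,\|HE\|_{<\lambda})\ \xrightarrow{\ \sim\ }\ H_n(X,\|HE\|_{\le\lambda})\ \xrightarrow{\ \sim\ }\ \|H(H_n(X,E))\|_{<\lambda},
\]
where $H_n(X,E)$ carries the Gromov norm $\|\cdot\|_1$.
\end{thm}

The proof occupies Sections \ref{sectball} and \ref{sectgromov}. Note that the closed ball of coefficients yields the \emph{open} ball in homology. The reason is that a normalized cycle can always be shortened by a homotopy whose norm does not exceed that of the cycle. In particular no non-zero real cycle of positive degree realizes the Gromov norm of its class (Corollary \ref{never}).

The theory of \cite{CC20} is designed to apply without the Kan condition, and then the two semi-norms differ. Section \ref{sectconstant} gives the optimal comparison. Let $\cJ_n$ be the set of sequences $J=(j_0,\dots,j_k)$ of positive integers, with $k\ge0$ and $j_0+\dots+j_k=n-k+2$. Put
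\begin{equation}\label{kappa}
\kappa_n=\sum_{J\in\cJ_n}\frac{j_0j_1\cdots j_k}{\max(j_0,\dots,j_k)} .
\end{equation}
For $n=1,\dots,6$ these integers are $2,3,6,10,20,36$.

\begin{thm}\label{constant}
Let $n\geq 1$. For every pointed simplicial set $X$, every semi-normed abelian group $E$ and every $\alpha\in H_n(X,E)$ one has
\[
\|\alpha\|_1\le\|\alpha\|^\nor\le\kappa_n\|\alpha\|_1 .
\]
There are a finite $X$, a finite dimensional real normed space $E$ and a class $\alpha$ with $\|\alpha\|^\nor=\kappa_n\|\alpha\|_1>0$. Moreover $\kappa_n\sim 2^{n+1}/\log_2n$ as $n\to\infty$.
\end{thm}

The argument of \cite{CC20}, Lemma 3.4, gives the constant $2^n$ (see Remark \ref{torus}). For real coefficients there is a second sharp estimate, which applies when one may choose the order of the vertices.

\begin{thm}\label{order}
Let $K$ be a finite simplicial complex, $n\geq 1$ and $\alpha\in H_n(K,\R)$. Each total order of the vertices makes $K$ a simplicial set. The norm $\|\alpha\|_1$ does not depend on the order, and the average of $\|\alpha\|^\nor$ over all orders is at most $\frac{2^{n+1}}{n+2}\|\alpha\|_1$. For the boundary of the $(n+1)$-simplex, equality holds for every order.
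\end{thm}

Section \ref{sectglobal} deals with $E=\Z$, which corresponds to global sections on $\spz$. It gives the exact threshold for Riemann surfaces, and shows that the hypothesis $R\neq\Z$ cannot be removed from Theorem \ref{main}.

\begin{thm}\label{global}
$(i)$ Let $\Sigma$ be a compact Riemann surface of genus $g\ge1$ and let $d\ge1$. The class $d[\Sigma]\in H_2(\Sigma,\Z)$ comes from $H_2(\Sigma,\|H\Z\|_{\le\lambda})$ if and only if $\lambda\ge4d(g-1)+6$.

$(ii)$ For $n$ odd, the fundamental class $\alpha\in H_n(\R P^n,\Z)$ satisfies $\|\alpha\|_1\le2^{(n-1)/2}$ and $\|\alpha\|^\nor\ge2^n$.
\end{thm}

We do not determine the best constant in Theorem \ref{constant} for the single group $E=\R$. By Theorems \ref{constant} and \ref{order} it lies between $2^{n+1}/(n+2)$ and $\kappa_n$.

\section{Homology with coefficients in a ball}\label{sectball}

In this section we spell out the definition of the homology for balls, and we compute it for open balls and an arbitrary pointed simplicial set $X$. Throughout, $n\ge1$ and $[p]=\{0,\dots,p\}$.

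\subsection{Normalized cycles}\label{sectnormalized}

Let $C_p=C_p(X,E)$ be the group of finite sums $c=\sum a_\sigma\sigma$, with $a_\sigma\in E$ and $\sigma\in X_p\setminus\{*\}$, the base point being identified with $0$. Put $\|c\|=\sum|a_\sigma|$. The faces $\partial_j$ and the degeneracies $s_j$ do not increase this semi-norm. The homology of $\partial=\sum(-1)^j\partial_j$ is $H_*(X,E)$. A \emph{normalized cycle} is a chain $x$ with $\partial_jx=0$ for all $j$. For $\alpha\in H_n(X,E)$, one defines $\|\alpha\|_1$ as the infimum of the norms of the cycles in $\alpha$, and $\|\alpha\|^\nor$ as the infimum over the normalized ones.

We use the normalization theorem (\cite{GJ}, Chapter III, Theorems 2.1 and 2.4). It states that $C$ is the direct sum of the subcomplex $N_p=\bigcap_{j<p}\ker\partial_j$ and of the subcomplex of degenerate chains, and that the latter is acyclic. The projection onto $N_n$ is
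\begin{equation}\label{nu}
\nu=(1-s_{n-1}\partial_{n-1})\cdots(1-s_1\partial_1)(1-s_0\partial_0).
\end{equation}
Indeed $\nu c-c$ is degenerate, and $\nu c\in N_n$ because $\partial_i(1-s_i\partial_i)=0$ and $\partial_j(1-s_i\partial_i)=(1-s_{i-1}\partial_{i-1})\partial_j$ for $j<i$. Thus, for a cycle $c$, the chain $\nu c$ is a normalized cycle homologous to $c$. Furthermore two normalized cycles are homologous if and only if their difference lies in $\partial_{n+1}N_{n+1}$.

\subsection{Elementary homotopies}\label{sectelem}

An \emph{elementary homotopy} between normalized cycles $x,y\in C_n$ is a chain $z\in C_{n+1}$ such that
\[
\partial_jz=0\quad(j<n),\qquad \partial_nz=x,\qquad\partial_{n+1}z=y .
\]
By Definitions 1.1 and 1.2 of \cite{CC20}, the set $H_n(X,\|HE\|_{<\lambda})(1_+)$ consists of the normalized cycles of norm $<\lambda$, modulo the equivalence relation generated by the elementary homotopies of norm $<\lambda$. For the closed ball both inequalities become $\le\lambda$. The value on $k_+$ is obtained by replacing $X$ with $X\wedge k_+$. By Theorem 1.3 of \cite{CC20} one has $H_n(X,HE)=H(H_n(X,E))$. The inclusion of a ball in $HE$ therefore induces a morphism of $\sss$-modules $\rho$, which sends a cycle to its class.

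One has an isometric identification $C(X\wedge k_+,E)=C(X,E^k)$, where $E^k$ carries the sum of the semi-norms. On $H_n(X,E^k)=H_n(X,E)^k$ each of $\|\cdot\|_1$ and $\|\cdot\|^\nor$ is the sum of the semi-norms of the components. Since our hypotheses on $E$ pass to $E^k$, it is enough to check all isomorphisms on $1_+$.

\subsection{Injectivity}

From now until the end of Section \ref{sectgromov}, $R\neq\Z$ is a subring of $\R$ and $E$ is a semi-normed $R$-module. The ring $R$ contains an element of $(0,1)$ together with its powers, so it is dense in $\R$.

\begin{prop}\label{inj}
For every pointed simplicial set $X$, the morphism $\rho$ is an isomorphism of $H_n(X,\|HE\|_{<\lambda})$ onto the open ball of radius $\lambda$ of $H(H_n(X,E))$ for $\|\cdot\|^\nor$.
\end{prop}

\begin{proof}
The range is the stated ball by the definition of $\|\cdot\|^\nor$. Let $x,y$ be homologous normalized cycles of norm $<\lambda$, and write $y-x=\partial_{n+1}w$ with $w\in N_{n+1}$. Choose $0=t_0<\dots<t_l=1$ in $R$ such that
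\[
(t_{i+1}-t_i)\|w\|<\lambda-\max(\|x\|,\|y\|)
\]
for all $i$. Put $x_i=(1-t_i)x+t_iy$ and $z_i=s_nx_i+(t_{i+1}-t_i)w$. Then $\|z_i\|<\lambda$. One has $\partial_jz_i=s_{n-1}\partial_jx_i=0$ for $j<n$, while $\partial_nz_i=x_i$ and $\partial_{n+1}z_i=x_{i+1}$. Hence $x$ and $y$ are equivalent.
\end{proof}

\section{The archimedean place and the Gromov ball}\label{sectgromov}

Two steps separate Proposition \ref{inj} from Theorem \ref{main}. In \S\ref{sectsym} we identify the two semi-norms for Kan complexes, and in \S\ref{sectshort} we push the cycles of norm exactly $\lambda$ into the open ball.

\subsection{Symmetrization over a dense subring}\label{sectsym}

For topological spaces and $E=\R$ the next proposition is the theorem of L\"oh and Moraschini, and the use of symmetrization is their idea \cite{LM}. Symmetrization divides by $(n+1)!$, which need not be possible in $R$, so we approximate it and correct the error with $\nu$.

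\begin{prop}\label{sym}
If $X$ is a pointed Kan complex, then $\|\cdot\|^\nor=\|\cdot\|_1$ on $H_n(X,E)$.
\end{prop}

\begin{proof}
The inclusion of $X$ in the singular complex of $|X|$ is a trivial cofibration, so it has a retraction. These two maps induce inverse isomorphisms in homology and increase neither semi-norm. We may thus assume that $X$ is a singular complex.

Any map of sets $u:[q]\to[p]$ extends to an affine map of simplices and defines $u^*:C_p\to C_q$. Call \emph{operator} a formal real linear combination of the symbols $u^*$, and give it the $\ell^1$-norm of its coefficients. This norm is submultiplicative. An operator $T$ with coefficients in $R$ acts on chains, and $\|Tc\|\le\|T\|\|c\|$.

Let $A_p=\frac1{(p+1)!}\sum_\pi{\rm sgn}(\pi)\pi^*$, the sum being over the permutations of $[p]$. Sorting the permutations by the value $\pi(j)$ gives
\begin{equation}\label{alt}
\partial_jA_p=\frac{(-1)^j}{p+1}A_{p-1}\partial .
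\end{equation}
In particular $\partial A_p=A_{p-1}\partial$. For fixed $p$ the operators with source in degree $p$ form the complex of all words in the alphabet $[p]$, which is exact in positive degrees. Since $A_0=1$, induction on $p$ gives operators $P_p$ with $P_0=0$ and $A_p=1+\partial P_p+P_{p-1}\partial$.

Let $\epsilon>0$. Approximate $P_n$, $P_{n-1}$ and $A_{n-1}/(n+1)$ by operators $P'_n$, $P'_{n-1}$ and $B$ with coefficients in $R$, and put $A'=1+\partial P'_n+P'_{n-1}\partial$. By \eqref{alt}, if the approximations are close enough, then
\[
\|A'\|\le1+\epsilon,\qquad\|\partial_jA'-(-1)^jB\partial\|\le\epsilon\quad(0\le j\le n).
\]
For a cycle $c\in C_n$, the cycle $c'=A'c=c+\partial P'_nc$ is homologous to $c$. It satisfies $\|c'\|\le(1+\epsilon)\|c\|$ and $\|\partial_jc'\|\le\epsilon\|c\|$. In the expansion of \eqref{nu}, each of the $2^n-1$ terms other than $1$ begins by applying a face. Hence $\|\nu c'\|\le(1+2^n\epsilon)\|c\|$, and the result follows.
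\end{proof}

\subsection{Shortening a normalized cycle}\label{sectshort}

Here $X$ is an unpointed Kan complex, so that $C_p$ is the group of ordinary chains. We create a cancellation by averaging over displacements of the last vertex, in the spirit of Gromov's diffusion of chains \cite{Gr}. Since only the last vertex moves, the homotopy needs just one simplex for each simplex of the cycle.

\begin{lem}\label{move}
Let $\sigma,\sigma'\in X_n$ with $\partial_n\sigma=\partial_n\sigma'$. There are maps of sets $h:X_n\to X_{n+1}$ and $h^{(j)}:X_{n-1}\to X_n$, $0\le j<n$, such that
\[
\partial_{n+1}h={\rm id},\qquad\partial_jh=h^{(j)}\partial_j\quad(j<n),\qquad\partial_nh(\sigma)=\sigma' .
\]
\end{lem}

\begin{proof}
The faces of index $n$ and $n+1$ of $\Delta[n+1]$ meet in a non-empty simplex, so their union is contractible. As $X$ is a Kan complex, there is $\omega\in X_{n+1}$ with $\partial_{n+1}\omega=\sigma$ and $\partial_n\omega=\sigma'$.

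For each $S=\{v_0<\dots<v_p\}\subset[n]$ with $v_p=n$ we construct, by induction on $p$, a map $h_S:X_p\to X_{p+1}$ such that
\[
\partial_{p+1}h_S\theta=\theta,\qquad
\partial_jh_S\theta=h_{S\setminus v_j}\partial_j\theta\quad(j<p),\qquad
h_S(\sigma|_S)=\omega|_{S\cup\{n+1\}} .
\]
The first two conditions prescribe all the faces of $h_S\theta$ except the one of index $p$. These faces form a horn. Indeed, by the induction hypothesis, for $i<j<p$ one has
\[
\partial_ih_{S\setminus v_j}\partial_j\theta=h_{S\setminus\{v_i,v_j\}}\partial_i\partial_j\theta=\partial_{j-1}h_{S\setminus v_i}\partial_i\theta,
\]
and for $j<p$ one has $\partial_ph_{S\setminus v_j}\partial_j\theta=\partial_j\theta$. We let $h_S\theta$ be a filler. For $\theta=\sigma|_S$ the simplex $\omega|_{S\cup\{n+1\}}$ is a filler, by the third condition for the smaller sets, and we choose this one. Finally take $h=h_{[n]}$ and $h^{(j)}=h_{[n]\setminus j}$.
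\end{proof}

\begin{prop}\label{short}
Let $x\in C_n(X,E)$ be a normalized cycle with $\|x\|>0$. There is an elementary homotopy of norm at most $\|x\|$ between $x$ and a normalized cycle $y$ with $\|y\|<\|x\|$.
\end{prop}

\begin{proof}
Choose a term $a_1\sigma_1$ of $x$ with $|a_1|>0$. Let $a_1\sigma_1,\dots,a_r\sigma_r$ be all the terms of $x$ with $\partial_n\sigma_i=\partial_n\sigma_1$. Since $\partial_nx=0$, one has $\sum a_i=0$. Let $h_i$ be given by Lemma \ref{move} for the pair $(\sigma_i,\sigma_1)$, and extend it to chains. Choose $t\in R$ with $0<t\le1/r$ and put
\[
z=(1-rt)\,s_nx+t\sum_{i=1}^rh_ix,\qquad y=\partial_nz .
\]
Then $\|z\|\le\|x\|$, $\partial_{n+1}z=x$, and $\partial_jz=0$ for $j<n$. The chain $y$ is a normalized cycle, because $\partial_jy=\partial_{n-1}\partial_jz=0$ for $j<n$ and $\partial_ny=\partial_n\partial_{n+1}z=0$. Since $\partial_nh_i\sigma_i=\sigma_1$,
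\[
y=(1-rt)\,x+t\sum_i\partial_nh_i(x-a_i\sigma_i)+t\Big(\sum_ia_i\Big)\sigma_1 .
\]
The last term vanishes, so $\|y\|\le\|x\|-t\sum|a_i|<\|x\|$.
\end{proof}

\begin{cor}\label{never}
Every non-zero real singular cycle $c$ of positive degree satisfies $\|[c]\|_1<\|c\|$.
\end{cor}

\begin{proof}
By \eqref{alt}, $x=A_nc$ is a normalized cycle. It is homologous to $c$ and $\|x\|\le\|c\|$. If $x=0$ we are done, and otherwise Proposition \ref{short} applies.
\end{proof}

For the fundamental class of a closed hyperbolic manifold this corollary is classical, since a compact straight simplex never has maximal volume.

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{sectelem} it suffices to evaluate on $1_+$ the morphisms
\[
H_n(X,\|HE\|_{<\lambda})\longrightarrow H_n(X,\|HE\|_{\le\lambda})\longrightarrow H(H_n(X,E)).
\]
By Propositions \ref{inj} and \ref{sym}, the composite is a bijection onto $\{\alpha:\|\alpha\|_1<\lambda\}$. By Proposition \ref{short}, a normalized cycle of norm $\lambda$ is equivalent, in the closed ball, to one of norm $<\lambda$. So the first map is surjective. It is therefore bijective, and the second map is a bijection onto the open ball.
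\end{proof}

Let $D=D_{\rm finite}+a\{\infty\}$ be an Arakelov divisor and $\Omega\subset\spz$ an open set containing $\infty$. By definition \cite{CC16}, one has $\cO(D)(\Omega)=\|HE_\Omega\|_{\le e^a}$, where $E_\Omega=\cO(D_{\rm finite})(\Omega\setminus\{\infty\})\subset\Q$. If $\Omega$ omits a prime $p$, then $E_\Omega$ is a $\Z[1/p]$-module, and we obtain the following.

\begin{cor}
Let $\Omega\ne\spz$ be an open neighborhood of $\infty$. For every topological space $X$ and every $n\ge1$,
\[
H_n(X,\cO(D)(\Omega))\simeq\|H(H_n(X,E_\Omega))\|_{<e^a}.
\]
\end{cor}

\begin{rem}
For open balls, Propositions \ref{inj} and \ref{sym} allow any base point. For closed balls the disjoint base point matters. Take the nerve of a non-trivial finite group, pointed by its vertex, with $E=\R$ and $n=\lambda=1$. An elementary homotopy of norm $\le1$ with one end equal to $[g]$, $g\neq1$, has non-negative coefficients. The condition $\partial_0z=0$ then forces it to be a combination of simplices $[g'|1]$, so its two ends agree. Thus $[g]$ is not equivalent to $0$, although its real homology class vanishes.
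\end{rem}

\section{The optimal constant in Moore normalization}\label{sectconstant}

Our aim in this section is to compute the norm of the projection $\nu$ on cycles. We group its $2^n$ terms by their type of degeneracy and use the equation $\partial c=0$ to shorten each group. We then construct a cycle on which all the resulting bounds are attained at once. For $J=(j_0,\dots,j_k)\in\cJ_n$ we write
\[
m=n-k,\qquad\pi_J=j_0\cdots j_k,\qquad\mu_J=\max(j_0,\dots,j_k).
\]

\subsection{Colored faces}

Fix $J\in\cJ_n$. The vertices of an $m$-simplex leave $m+2$ \emph{gaps}, counting the two ends, which we number $0,\dots,m+1$. Cut the set of gaps into consecutive intervals of lengths $j_0,\dots,j_k$, and give them the \emph{colors} $0,\dots,k$.

For $B=\{b_0<\dots<b_{l-1}\}\subset[m+l]$, let $\partial_B:C_{m+l}\to C_m$ be the iterated face which deletes the vertices in $B$. The deleted vertex $b_i$ lies in the gap $b_i-i$ of the remaining simplex, and we give it the color of this gap. The sequence of these gaps determines $B$. For $S\subset[k]$ with $l$ elements, put
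\[
F_S=\sum_B(-1)^{b_0+\dots+b_{l-1}}\,\partial_B\ :\ C_{m+l}\to C_m,
\]
where $B$ runs over the subsets with exactly one vertex of each color in $S$. This sum has $\prod_{i\in S}j_i$ terms. We write $F_J$ for $F_{[k]}$ and $F_{J,r}$ for $F_{[k]\setminus r}$. The operator $F_{J,r}$ is defined on $C_n$.

\begin{lem}\label{bd}
$(i)$ One has $F_S\,\partial=\sum_{r\in[k]\setminus S}(-1)^{\#\{s\in S\,:\,s>r\}}F_{S\cup r}$. In particular $F_{J,k}\,\partial=F_J$.

$(ii)$ For every cycle $c\in C_n$ one has $\|F_{J,k}c\|\le(\pi_J/\mu_J)\|c\|$.
\end{lem}

\begin{proof}
$(i)$ The terms of $F_S\partial$ are indexed by the pairs $(B',b)$, where $B'\subset[m+l+1]$ has $l+1$ elements, $b\in B'$ is the vertex deleted first, and $B'\setminus b$ has one vertex of each color in $S$. Deleting $b$ lowers the later indices by one, so the term is
\[
(-1)^{\#\{b'\in B'\,:\,b'>b\}}\,(-1)^{\sum_{b'\in B'}b'}\,\partial_{B'} .
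\]
If the color of $b$ is in $S$, then $B'$ has exactly two elements of this color. They are consecutive in $B'$, and the two corresponding terms cancel. The terms in which $b$ has a given color $r\notin S$ add up to the stated multiple of $F_{S\cup r}$.

$(ii)$ For $r<k$, apply $(i)$ with $S=[k]\setminus\{r,k\}$. Since $\partial c=0$, it gives $F_{J,k}c=\pm F_{J,r}c$. The operator $F_{J,r}$ has $\pi_J/j_r$ terms, and one chooses $r\in[k]$ with $j_r=\mu_J$.
\end{proof}

\begin{lem}\label{expand}
There are pairwise distinct iterated degeneracies $s_J:C_{n-k}\to C_n$ such that
\[
\nu=\sum_{J\in\cJ_n}\pm\,s_JF_{J,k}.
\]
\end{lem}

\begin{proof}
The operator $s_i\partial_i$ is induced by the self-map of $[n]$ which sends $i$ to $i+1$ and fixes the other points. Expanding \eqref{nu} gives $\nu=\sum_{T\subset[n-1]}(-1)^{\#T}\theta_T^*$, where $\theta_T(i)=i+1$ for $i\in T$ and $\theta_T(i)=i$ otherwise. Write $T$ as the union of its maximal intervals $\{b_i,\dots,p_i-1\}$. The subsets $T$ then correspond to the sequences
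\begin{equation}\label{interlace}
0\le b_0<p_0<b_1<\dots<b_{k-1}<p_{k-1}\le n .
\end{equation}
The map $\theta_T$ omits the values in $B=\{b_i\}$, takes each value $p_i$ twice, and takes the others once. After deletion of $B$, the vertex $p_i$ has number $t_i=p_i-i-1$. Thus $\theta_T^*=s\,\partial_B$, where $s$ is the degeneracy which doubles the vertices $t_0,\dots,t_{k-1}$.

Put $m=n-k$, $t_{-1}=-1$ and $t_k=m+1$. Then \eqref{interlace} says that $t_{-1}<t_0<\dots<t_k$ and that $t_{i-1}<b_i-i\le t_i$ for $i<k$. The first condition means that the $j_i=t_i-t_{i-1}$ form an element $J$ of $\cJ_n$, which determines $s=s_J$ and is determined by it. The second means that $b_i$ has color $i$. Finally $\#T=\sum p_i-\sum b_i$, and $\sum p_i$ depends only on $J$.
\end{proof}

For every cycle $c\in C_n$ we obtain
\begin{equation}\label{upper}
\|[c]\|^\nor\ \le\ \|\nu c\|\ \le\ \sum_{J\in\cJ_n}\|F_{J,k}c\|\ \le\ \kappa_n\|c\| .
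\end{equation}

\begin{lem}\label{exact}
Let $X$ be obtained by freely adjoining degeneracies to a semi-simplicial set of dimension $n$. For every $n$-cycle $c$ made of non-degenerate simplices one has $\|[c]\|^\nor=\sum_{J}\|F_{J,k}c\|$.
\end{lem}

\begin{proof}
All $(n+1)$-simplices are degenerate, so $N_{n+1}=0$ and $\nu c$ is the only normalized cycle in its class. The chains $F_{J,k}c$ are made of non-degenerate simplices. Every simplex is in a unique way an iterated degeneracy of a non-degenerate one. Hence the chains $s_JF_{J,k}c$ have disjoint supports, and their norms are $\|F_{J,k}c\|$.
\end{proof}

\subsection{An extremal cycle}

We build one real cycle for each coefficient of $\nu c$, and assemble these into a single cycle with values in an $\ell^\infty$-space. Testing on $\ell^\infty$-valued functions is a standard device in the extension theory of operators on subspaces of $L^1$ \cite{Le}. The individual cycles are akin to the multipartite examples for the coboundary expansion of a simplex \cite{MW}.

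Let $W_p$ be the set of words of $p+1$ distinct letters in an alphabet of $2n+3$ letters. Deleting letters makes $W$ a semi-simplicial set, and $\#W_{n+1}=(n+2)\,\#W_n$. Let $X$ be obtained by freely adjoining degeneracies to the $n$-skeleton of $W$.

\begin{lem}\label{test}
For $J\in\cJ_n$ and $\tau\in W_m$ there is a real cycle $c_{J,\tau}$, supported on $W_n$ and with coefficients in $[-1,1]$, such that the coefficient of $\tau$ in $F_{J,k}c_{J,\tau}$ is
\[
\frac{\pi_J}{\mu_J}\cdot\frac{\#W_n}{\#W_m}.
\]
\end{lem}

\begin{proof}
Let $U\subset W_{n+1}$ be the set of words obtained from $\tau$ by inserting $k+1$ new letters, one in a gap of each color. Then $\#U=\pi_J\,\#W_{n+1}/\#W_m$. For $w\in U$ let $\varepsilon(w)=(-1)^{b_0+\dots+b_k}$, where the $b_i$ are the positions of the inserted letters. In the real chain complex of $W$, put
\[
c_{J,\tau}=\frac1{(n+2)\mu_J}\ \partial\sum_{w\in U}\varepsilon(w)\,w .
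\]
This is a cycle supported on $W_n$. For $w\in U$ the coefficient of $\tau$ in $F_Jw$ is $\varepsilon(w)$, since the letters of $w$ are distinct. By Lemma \ref{bd}$(i)$, the coefficient of $\tau$ in $F_{J,k}c_{J,\tau}$ is thus $\#U/((n+2)\mu_J)$, which is the stated number.

It remains to see that a word $\sigma\in W_n$ is a face of at most $(n+2)\mu_J$ words $w\in U$. Suppose it is a face of at least one. If a letter of $\tau$ is missing from $\sigma$, then $w$ is obtained by inserting this letter, for which there are $n+2$ places. Otherwise $\sigma$ is obtained from $\tau$ by inserting letters of all colors but one, say $r$. Then $w$ is obtained by inserting one of the $n+2$ unused letters in one of the $j_r\le\mu_J$ gaps of color $r$.
\end{proof}

\begin{lem}\label{asymp}
One has $\sum_{J\in\cJ_n}\pi_J=2^{n+1}$ and $\kappa_n\sim2^{n+1}/\log_2n$.
\end{lem}

\begin{proof}
Write a subset of $[n+1]$ of odd cardinality as $Y=\{b_0<p_0<\dots<p_{k-1}<b_k\}$. Removing the $p_i$ cuts $[n+1]$ into intervals, each containing one $b_i$, whose lengths form an element $J\in\cJ_n$. Each $J$ arises from exactly $\pi_J$ subsets. This proves the first formula. It also shows that $\kappa_n=2^{n+1}\,\mathbb E(1/\mu_J)$, for $Y$ chosen uniformly among the odd subsets.

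If $\mu_J\ge l$, some interval of length $l$ contains at most one point of $Y$. If $\mu_J<l$, every interval of length $l$ meets $Y$. Conditioning a uniform subset to be odd at most doubles probabilities, so
\[
\mathbb P(\mu_J\ge l)\le2(n+2)(l+1)2^{-l},\qquad
\mathbb P(\mu_J<l)\le2(1-2^{-l})^{\lfloor(n+2)/l\rfloor}.
\]
Fix $0<\epsilon<1$. The first bound tends to $0$ for $l=\lceil(1+\epsilon)\log_2n\rceil$. The second is $o(1/\log n)$ for $l=\lfloor(1-\epsilon)\log_2n\rfloor$. Since $0<1/\mu_J\le1$, it follows that $\mathbb E(1/\mu_J)\sim1/\log_2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constant}]
The first inequality is clear and the second follows from \eqref{upper}. Let $E$ be the space of real functions on the finite set of pairs $(J,\tau)$, with the supremum norm. Let $c\in C_n(X,E)$ be the cycle with components $c_{J,\tau}$, and $\alpha$ its class. By Lemma \ref{test} one has $\|c\|\le\#W_n$. The norm of the coefficient of $\tau$ in $F_{J,k}c$ is at least its component of index $(J,\tau)$. Summing over $\tau$ gives $\|F_{J,k}c\|\ge(\pi_J/\mu_J)\,\#W_n$. By Lemma \ref{exact},
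\[
\|\alpha\|^\nor\ge\kappa_n\,\#W_n\ge\kappa_n\|\alpha\|_1 .
\]
Thus $\|\alpha\|^\nor=\kappa_n\|\alpha\|_1>0$. The last assertion is Lemma \ref{asymp}.
\end{proof}

\begin{rem}\label{torus}
Lemma 3.4 of \cite{CC20} states the constant $2^{n-1}$ for $E=\R$. Since the projection \eqref{nu} has $n$ factors, the argument given there yields $2^n$, which does not affect the equivalence of the norms. The value $2^{n-1}$ is in fact too small for $n=2$. The fundamental cycle $c$ of the torus made of two triangles has $\partial_1c=0$ and $\|c\|=\|\partial_0c\|=2$. Lemma \ref{exact} gives
\[
\|[c]\|^\nor=\|c\|+\|\partial_0c\|+\|(\partial_0-\partial_1)c\|=3\|c\|,
\]
so $\kappa_2=3$ is attained with real coefficients.
\end{rem}

\subsection{Real coefficients and the order of the vertices}

Let $V$ be a finite set. We call an alternating function $L:V^k\to\R$ \emph{closed} if its sum over any one variable vanishes; for $k=0$ it is just a number. Let $\|L\|$ be the sum of $|L|$ over the $k$-element subsets of $V$. Given a coloring of $V$ by $0,\dots,k$, let $\deg L$ be the sum of the $L(v_0,\dots,v_{k-1})$ over the tuples in which $v_i$ has color $i$.

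\begin{lem}\label{random}
Color the points of $V$ independently, with probabilities $p_0,\dots,p_k>0$. If $L$ is closed, then $\mathbb E|\deg L|\le k!\,p_0\cdots p_k\,\|L\|$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $Y$ be the set of points of color $0$, and define on $(V\setminus Y)^{k-1}$
\[
L'(v_1,\dots,v_{k-1})=\sum_{v\in Y}L(v,v_1,\dots,v_{k-1}).
\]
This function is closed: the sum of $L(v,v_1,\dots)$ over $(v,v_1)\in Y\times V$ vanishes because $L$ is closed, and the sum over $Y\times Y$ vanishes because $L$ is alternating. Moreover $\deg L=\deg L'$, the latter being computed with the colors $1,\dots,k$.

A real function $a$ on $V$ with sum zero is a non-negative combination of differences $\delta_u-\delta_v$, with total weight $\frac12\sum|a(v)|$. Hence
\[
\mathbb E\Big|\sum_{v\in Y}a(v)\Big|\le p_0(1-p_0)\sum_v|a(v)| .
\]
Apply this to $a(v)=L(v,\eta)$, where $\eta$ is a set of $k-1$ points. As $a$ vanishes on $\eta$, the sum over $Y$ is independent of the event $\eta\cap Y=\emptyset$, which has probability $(1-p_0)^{k-1}$. Summing over $\eta$ gives $\mathbb E\|L'\|\le k\,p_0(1-p_0)^k\|L\|$. Given $Y$, the other colors are independent with probabilities $p_i/(1-p_0)$. By induction,
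\[
\mathbb E|\deg L|\le(k-1)!\,\frac{p_1\cdots p_k}{(1-p_0)^k}\,\mathbb E\|L'\|\le k!\,p_0\cdots p_k\,\|L\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
For any order, the complex of oriented chains of $K$ is both a subcomplex of $C$ and its quotient by the degenerate chains, and neither map increases norms. So $\|\alpha\|_1$ is the least norm of an oriented cycle in $\alpha$. Let $c$ be such a minimal cycle, viewed as a closed alternating function of $n+1$ vertices.

Order the vertices by placing them independently and uniformly in $[0,1]$. Fix $J\in\cJ_n$ and an oriented $m$-simplex $\tau$. The function $L_\tau=c(\,\cdot\,,\tau)$ of $k$ vertices outside $\tau$ is closed, and $\sum_\tau\|L_\tau\|=\binom{n+1}k\|c\|$. Color each vertex outside $\tau$ by the color of the gap of $\tau$ in which it falls. Up to a constant sign, $(-1)^{b_0+\dots+b_{k-1}}$ is the sign of the shuffle which moves $B$ to the front. Hence the coefficient of $\tau$ in $F_{J,k}c$ is $\pm\deg L_\tau$.

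Given the positions of the vertices of $\tau$, the colors are independent, and $p_i$ is the total length of the gaps of color $i$. The vector $(p_i)$ follows the Dirichlet law with parameters $(j_i)$, so $\mathbb E(p_0\cdots p_k)=\pi_J\,(m+1)!/(n+2)!$. By Lemma \ref{random},
\[
\mathbb E\|F_{J,k}c\|\le k!\,\pi_J\,\frac{(m+1)!}{(n+2)!}\binom{n+1}k\|c\|=\frac{\pi_J}{n+2}\,\|c\| .
\]
The required bound follows from \eqref{upper} and Lemma \ref{asymp}.

For the boundary $c=\partial\iota$ of an $(n+1)$-simplex $\iota$ one has $\|[c]\|_1=n+2$. The chain $F_{J,k}c=F_J\iota$ consists of $\pi_J$ distinct faces with signs. Lemmas \ref{exact} and \ref{asymp} give $\|[c]\|^\nor=2^{n+1}$.
\end{proof}

\section{Global sections}\label{sectglobal}

We now take $E=\Z$ and prove Theorem \ref{global}. The norm of a chain is an integer, so a class comes from $H_n(X,\|H\Z\|_{\le\lambda})$ exactly when $\|\alpha\|^\nor\le\lambda$. Normalized integral cycles are singular versions of the colored triangulations of crystallization theory \cite{FGG}. The numbers $4g+2$ and $2^n$ are known as the minimal sizes of such triangulations of a surface of genus $g$ and of $\R P^n$ (see \cite{Mu,AB}). We need the lower bounds for arbitrary singular cycles.

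\subsection{Riemann surfaces}

\begin{proof}[Proof of Theorem \ref{global}$(i)$]
Write a normalized cycle $x\in d[\Sigma]$ as a sum of $\|x\|$ simplices with signs. For each $j$, the equation $\partial_jx=0$ pairs the positive terms with the negative ones so that paired simplices have the same $j$-th face. Gluing triangles accordingly gives a closed oriented surface with a map of total degree $d$ to $\Sigma$.

The gluing preserves the numbering of the vertices, so each component $S$ has $v\ge3$ vertices. If $S$ has $f$ triangles, then $\chi(S)=v-f/2$, whence $f\ge6-2\chi(S)$. Kneser's inequality \cite{Kn} states that $\chi(S)\le|d_S|\,\chi(\Sigma)$ when $S$ maps to $\Sigma$ with degree $d_S\ne0$. For such a component $f\ge4|d_S|(g-1)+6$. Since $\sum d_S=d\geq 1$, we get $\|x\|\ge4d(g-1)+6$.

Conversely, a connected cover of $\Sigma$ of degree $d$ has genus $g'=d(g-1)+1$. It is homeomorphic to a regular $(4g'+2)$-gon whose opposite sides are identified by translations. The corners fall alternately into two classes. Number these $1$ and $2$, number the center $0$, and join the center to the corners. This gives $4g'+2$ triangles, each with vertices $0,1,2$. Every edge is the face of the same index in its two adjacent triangles, so the fundamental cycle is normalized. Its image in $\Sigma$ lies in $d[\Sigma]$ and has norm at most $4g'+2=4d(g-1)+6$.
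\end{proof}

\subsection{Projective spaces}

\begin{proof}[Proof of Theorem \ref{global}$(ii)$]
Let $n=2l-1$. The sphere $S^n$ is the ordered join of $l$ circles, each made of two vertices and two cyclically oriented edges. This semi-simplicial set has $2^l$ simplices of dimension $n$, and the antipodal map is a free automorphism of it. The quotient provides a fundamental cycle of $\R P^n$ of norm $2^{l-1}$.

Let $G=\Z/2\Z$, with nerve $BG_p=G^{p+1}/G$. The double cover of $\R P^n$ is classified by a simplicial map from the singular complex to $BG$, which sends $\alpha$ modulo $2$ to the non-zero class of $H_n(BG,\Z/2\Z)$. A normalized cycle $x\in\alpha$ therefore gives a non-zero normalized cycle $\bar x$ of $BG$ modulo $2$. View $\bar x$ as a $G$-invariant function $G^{n+1}\to\Z/2\Z$. The equation $\partial_j\bar x=0$ says that this function does not depend on the $j$-th variable. It is thus the constant $1$, so all the $2^n$ simplices of $BG_n$ occur in $\bar x$. Hence $\|x\|\ge2^n$.
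\end{proof}

\end{document}
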